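\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\wh}{\widehat}
\newcommand{\mn}{\medskip\noindent}

\title{An Elementary Proof of the Junta Approximation Theorem\\ for Expanded Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The junta approximation theorem of Keller and Lifshitz describes the $k$-uniform families on $n$
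vertices that avoid the expansion $\HH^+$ of a fixed hypergraph $\HH$: for $C<k<n/C$, such a family
lies, up to a small error, in an $\HH^+$-free family determined by boundedly many vertices.

We give a short proof of this theorem, in the same range and with the same error term. The proof uses
no analysis of Boolean functions and treats all values of $k$ at once. It rests on an inequality,
proved by induction on the number of vertices, which shows that a family much larger than its shadow
is likely to have a member inside a random set. The only external results needed are the
Kruskal--Katona theorem and the Erd\H{o}s--Rado sunflower lemma.

Along the way we show that an $\HH^+$-free family is at most a constant times larger than its
$t$-shadow, where $t-1$ is the size of the kernel of $\HH$. We also recover the exact and stability
results for stars.
\end{abstract}

\setcounter{tocdepth}{1}
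\tableofcontents

\section{Introduction and Review}

\subsection{Background}

Many questions in extremal set theory forbid a bounded number of sets with prescribed small
intersections. They share a common form. Given a hypergraph $\HH$, its \emph{$k$-expansion} $\HH^+$ is
obtained by padding every edge to size $k$ with vertices that belong to no other edge. One asks how
large an $\HH^+$-free family $\F\subseteq\binom{[n]}{k}$ can be, and what the large ones look like.
When $\HH$ consists of two disjoint edges, this is the setting of the Erd\H{o}s--Ko--Rado
theorem~\cite{EKR}. Other choices give the Erd\H{o}s matching problem, the Erd\H{o}s--S\'os forbidden
intersection problem, and the special simplex problem.

For a fixed large $k$ and $n\to\infty$, Frankl and F\"uredi~\cite{FF} found the asymptotic answer for
every $\HH$. Dinur and Friedgut~\cite{DF} showed that intersecting families are approximated by
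intersecting juntas, even for $k$ linear in $n$. Keller and Lifshitz~\cite{KL} then proved an
approximation theorem for every $\HH$. It is the central result of their paper, and our aim is to
prove it simply.

\subsection{Our results}

\subsubsection{The structure theorem for $\HH^+$-free families}

\begin{defn}
A family $\J\subseteq\binom{[n]}{k}$ is a \emph{$j_0$-junta} if there is a set $J$ of at most $j_0$
vertices such that membership of $A$ in $\J$ is determined by $A\cap J$.
\end{defn}

\begin{thm}[{Keller and Lifshitz~\cite[Theorem~1.2]{KL}}]\label{thm:main}
For every hypergraph $\HH$ there are constants $C,j_0$ with the following property. If $C<k<n/C$ and
$\F\subseteq\binom{[n]}{k}$ is $\HH^+$-free, then some $\HH^+$-free $j_0$-junta
$\J\subseteq\binom{[n]}{k}$ satisfies
\[
|\F\setminus\J|\le\max\Big(e^{-k/C},\,C\frac kn\Big)\,|\J| .
\]
\end{thm}

Our junta is explicit. Suppose that the \emph{kernel} of $\HH$, the intersection of all its edges, has
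size $t-1$. Then $\J$ is generated by the $t$-sets that lie in many members of $\F$.

\subsubsection{The shadows of $\HH^+$-free families}

Let $\partial^t\F$ be the family of sets obtained by deleting $t$ vertices from a member of $\F$. One
step of the proof is the following bound, which needs no relation between $n$ and $k$.

\begin{thm}\label{thm:shadow}
Let $\HH$ have at least two edges and a kernel of size $t-1$. There is a constant $C_1=C_1(\HH)$ such
that for $k\ge C_1$, every $\HH^+$-free $k$-uniform family satisfies $|\F|\le C_1|\partial^t\F|$.
\end{thm}

When $\HH$ is a matching, this is known with the sharp constant, by theorems of Katona~\cite{Kat} and
Frankl~\cite{Fr}. For general $\HH$, the bound in \cite[Section~6.4]{KL} is
$|\F|\le Ck^t|\partial^t\F|$. We are not aware of an earlier general bound independent of $k$.

\subsubsection{Exact results for stars}

The same tools give the sufficient conditions of \cite[Theorems~1.4, 1.5 and~1.7]{KL} for a star to be
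extremal, together with stability.

\begin{thm}[Keller and Lifshitz]\label{thm:stars}
Fix $r\ge1$ and a hypergraph $\HH$ with at least two edges that satisfies one of the following.
\begin{enumerate}
\item[(a)] The kernel has size $t-1$, and some $2t-1$ vertices lie in all edges of $\HH^+$ but one.
Here a \emph{star} is a family $\{A\in\binom{[n]}k:T\subseteq A\}$ with $|T|=t$.
\item[(b)] For some $s\ge1$, a set of $s$ vertices meets all edges of $\HH^+$ but one in exactly one
vertex, and no set of $s$ vertices meets all edges of $\HH^+$. Here a \emph{star} is a family
$\{A\in\binom{[n]}k:A\cap T\ne\emptyset\}$ with $|T|=s$.
\end{enumerate}
There is a constant $C$ such that the following holds for $C<k<n/C$ and $0\le\eta<1/C$. If
$\F\subseteq\binom{[n]}k$ is $\HH^+$-free and its size is at least $1-\eta$ times that of a star, then
$|\F\setminus\St|\le\eta^r|\St|$ for some star $\St$. In particular, the stars are the only largest
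$\HH^+$-free families.
\end{thm}

Case~(a), applied to the $d$-subsets of $[d+1]$, gives the Erd\H{o}s--Chv\'atal simplex conjecture for
$C<k<n/C$. Keller and Lifshitz covered the other values of $k$, for large $n$, by earlier results and
a separate argument. We do not revisit those values: the conjecture has since been proved for all
parameters by Huang~\cite{Hu}, and in a stronger form by Wu and Feng~\cite{WF}.

\subsection{Techniques}

\subsubsection{Overview of previous techniques}

\noindent\textbf{The original proof.} The argument in~\cite{KL} splits $\F$ into `uncapturable'
slices. It finds matchings in them by a sharp threshold lemma from~\cite{DF}, which depends on
Friedgut's junta theorem~\cite{Fri} and hence on hypercontractivity. It passes from matchings to
$\HH^+$ by a fairness proposition and two further arguments: quasiregularity for $k>C\log n$, and an
induction through rainbow copies in shadows for smaller $k$. To our knowledge, this has been the only
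proof of Theorem~\ref{thm:main} in its full range.

\mn\textbf{Later analytic proofs.} Lifshitz~\cite{Li} used the invariance principle to obtain junta
approximations with an additive error $\epsilon\binom nk$, for $k$ up to almost $n/h$, where $h$ is the
number of edges of $\HH$. Keevash, Lifshitz, Long and Minzer~\cite{KLLM} used global
hypercontractivity to treat bounded degree hypergraphs with a growing number of edges.

\mn\textbf{Combinatorial methods.} The delta-system method of~\cite{FF} needs $n$ to be very large in
terms of $k$. The spread approximations of Kupavskii and Zakharov~\cite{KZ} lose a factor of $\log k$
in the range of $n$; see the survey~\cite{Ku}. Frankl and Kupavskii~\cite{FK} gave simple junta
approximations for shifted families, but shifting need not preserve $\HH^+$-freeness.

\subsubsection{Outline of our technique}

The proof has four steps.
\begin{enumerate}
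\item If $\F$ is much larger than $\partial^r\F$, then a random set is likely to contain all but fewer
than $r$ vertices of some member of $\F$. After a small deletion, this holds in every nonempty link.
\item By Step~1 with $r=1$, dense families contain any prescribed pattern of intersections. This
remains true when each member carries a bounded `tail' of further vertices.
\item Step~1 with $r=t$ attaches tails of size less than $t$ to the subsets of a single member of
$\F$. Step~2, applied on a ground set of constant size, then gives Theorem~\ref{thm:shadow}.
\item Step~2 on $[n]$ shows that the $t$-sets with dense links generate a bounded $\HH^+$-free junta,
and that the rest of $\F$ has a small $t$-shadow. By Step~3, the rest of $\F$ is small.
\end{enumerate}

The main new ingredient is the inequality behind Step~1, Lemma~\ref{lem:key}. Its proof is an
induction on coordinates in the manner of Talagrand~\cite{Ta}. Several other devices are borrowed.
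Embedding edges in disjoint random sets comes from the theory of robust sunflowers~\cite{Ro,ALWZ}, as
does the choice of $K$ in Lemma~\ref{lem:sun}. Measuring the part of a member that a random set misses
is central to~\cite{ALWZ,PP}. Deleting members until all links are rich, and labelling a set in the
shadow by the vertices that complete it, are ideas of Kostochka, Mubayi and
Verstra\"ete~\cite{KMV} that are also used in~\cite{KL}. Without tails,
Proposition~\ref{prop:cross} is a result of \cite[Section~6.3]{KL}; we prove it afresh.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:random}--\ref{sec:main} carry out the four
steps, and make up the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:stars} deduces
Theorem~\ref{thm:stars}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

\noindent\textbf{Measure, faces and links.} All ground sets are finite. The \emph{measure} of
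$\G\subseteq\binom Xm$ is $\mu(\G)=|\G|/\binom{|X|}m$. A \emph{face} of $\G$ is a subset of a member
of $\G$. The \emph{link} of a set $S$ is $\G(S)=\{A\setminus S:S\subseteq A\in\G\}$.

\mn\textbf{Random sets.} A \emph{$q$-random} subset of $X$ contains each vertex independently with
probability $q$. For $Lq\le1$, \emph{disjoint $q$-random} sets $\bW_1,\dots,\bW_L$ are formed by
placing each vertex, independently, in $\bW_i$ with probability $q$ for each $i$, and in none of them
with probability $1-Lq$.

\subsection{Hypergraph notations}

Theorem~\ref{thm:main} is trivial if $\HH$ has a single edge, as then $\F=\emptyset$. From now on $\HH$
has $h\ge2$ edges and a kernel of size $t-1$. Its \emph{center}, the set of vertices in at least two
edges, has size $c$. Deleting the other vertices does not change $\HH^+$, so we take the edges
$H_1,\dots,H_h$ to be subsets of the center, possibly empty or repeated.

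\begin{defn}
Let $E_1,\dots,E_h\subseteq Z$. Sets $A_1,\dots,A_h$ \emph{realize} $(E_1,\dots,E_h)$ if some
injection $\varphi$ defined on $Z$ satisfies $A_i\cap A_j=\varphi(E_i\cap E_j)$ for all $i\neq j$.
\end{defn}

If a vertex lies in at least two of the sets, then the pairwise intersections determine which sets
contain it. Hence for $k>c$, a tuple of $k$-sets is a copy of $\HH^+$ exactly when, suitably ordered,
it realizes $\HH=(H_1,\dots,H_h)$.

\subsection{Shadows and sunflowers}

For $\G\subseteq\binom Xm$ and $N=|X|\ge2m$, we have the trivial bound
\begin{equation}\label{eq:trivial}
|\partial^r\G|\le\binom N{m-r}\le\Big(\frac{2m}N\Big)^r\binom Nm .
\end{equation}

The Kruskal--Katona theorem in Lov\'asz's form~\cite[Problem~13.31]{Lo} says that if
$|\G|=\binom xm$ for a real $x\ge m$, then $\G$ has at least $\binom xs$ faces of size $s$, for each
$s\le m$. Now $\mu(\G)=\prod_{i<m}\frac{x-i}{N-i}$, and the factors do not increase with $i$. Therefore
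\begin{equation}\label{eq:KK}
\text{a uniformly random $s$-subset of $X$ is a face of $\G$ with probability at least }
\mu(\G)^{s/m}.
\end{equation}

The Erd\H{o}s--Rado lemma~\cite{ER} says that among any more than $t!(h-1)^t$ distinct $t$-sets, there
are $h$ whose pairwise intersections are all equal.

\section{Families with a Small Shadow Are Close to a Random Set}\label{sec:random}

Fix $0<q<1$, let $\bW$ be a $q$-random subset of the ground set, and write
\[
\pi_r(\F)=\Pr\big[\,|A\setminus\bW|\ge r\text{ for every }A\in\F\,\big].
\]

\begin{lem}\label{lem:key}
Every family $\F$ and every integer $r\ge0$ satisfy $q^r\,|\F|\,\pi_r(\F)\le|\partial^r\F|$.
\end{lem}

\begin{proof}
We use induction on the size of the ground set. The claim is trivial for $r=0$, and for $r\ge1$ the
left side vanishes if $\F\subseteq\{\emptyset\}$. Otherwise, fix a vertex $v$ and put
$\F_0=\{A\in\F:v\notin A\}$, $\F_1=\F(\{v\})$ and $\theta=|\F_1|/|\F|$.

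\mn\textbf{Case 1: $\theta\ge q$.} We have $\pi_r(\F)\le\pi_{r-1}(\F_1)$ and
$\partial^{r-1}\F_1\subseteq\partial^r\F$. By induction,
\[
q^r|\F|\pi_r(\F)\le q^{r-1}|\F_1|\pi_{r-1}(\F_1)\le|\partial^{r-1}\F_1|\le|\partial^r\F|.
\]

\mn\textbf{Case 2: $\theta<q$.} Conditioning on whether $v\in\bW$ gives
\[
\pi_r(\F)\le(1-q)\pi_r(\F_0)+q\min\big(\pi_r(\F_0),\pi_r(\F_1)\big)
\le(1-\theta)\pi_r(\F_0)+\theta\,\pi_r(\F_1).
\]
Multiplying by $q^r|\F|$ and using induction, we get
$q^r|\F|\pi_r(\F)\le|\partial^r\F_0|+|\partial^r\F_1|$. This is at most $|\partial^r\F|$, because the
members of $\partial^r\F_0$ and the sets $B\cup\{v\}$ with $B\in\partial^r\F_1$ are distinct members of
$\partial^r\F$.
\end{proof}

A small deletion makes $\pi_r$ small in all nonempty links at once.

\begin{lem}\label{lem:clean}
Every family $\F$ has a subfamily $\F^*$ with $|\F\setminus\F^*|\le q^{-r-1}|\partial^r\F|$ such that
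the following holds for each face $S$ of $\F^*$. With probability at least $1-q$, some $A\in\F^*$
satisfies $S\subseteq A$ and $|A\setminus(S\cup\bW)|<r$.
\end{lem}

\begin{proof}
As long as the current family $\G$ has a face $S$ with $\pi_r(\G(S))>q$, delete all members that
contain $S$. By Lemma~\ref{lem:key}, this deletes at most $q^{-r-1}|\partial^r(\G(S))|$ members. It
also removes from the $r$-shadow all the sets $S\cup B$ with $B\in\partial^r(\G(S))$. A set leaves the
$r$-shadow at most once, so at most $q^{-r-1}|\partial^r\F|$ members are deleted in total.
\end{proof}

We shall find different edges in disjoint random sets, and control their intersections as follows.

\begin{lem}\label{lem:disjoint}
Let $\bW_1,\dots,\bW_L$ be disjoint $q$-random sets with $q\le1/2$. For each $i$, let $R_i$ be a set of
size at most $s$ that is determined by $\bW_i$. With probability at least $1-2sL^2q$, any sets $A_i$
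with $R_i\subseteq A_i\subseteq R_i\cup\bW_i$ satisfy $A_i\cap A_j=R_i\cap R_j$ for all $i\ne j$.
\end{lem}

\begin{proof}
The conclusion holds if $R_i\cap\bW_j=\emptyset$ for all $i\neq j$. Given $\bW_i$, each vertex of $R_i$
lies in $\bW_j$ with probability at most $q/(1-q)\le2q$. Now take a union bound.
\end{proof}

\section{Dense Families Cross Contain Any Fixed Pattern}\label{sec:cross}

\begin{defn}
A \emph{tailed family} is a family $\G\subseteq\binom Xm$ in which each member $B$ is assigned a
\emph{tail} $\tau(B)$, a set of at most $t$ vertices that is disjoint from $B$. Tails may use vertices
outside $X$. We write $\wh B=B\cup\tau(B)$.
\end{defn}

When several tailed families appear together, each has its own assignment of tails. Put
\[
q_0=\frac1{10h^2(c+t)},\qquad C_0=\frac4{q_0^2},\qquad
\epsilon(m,N)=\max\Big(e^{-m/C_0},\,C_0\frac mN\Big).
\]
We call $\G\subseteq\binom Xm$ \emph{dense} if $m\ge C_0$ and $\mu(\G)\ge\epsilon(m,|X|)$.

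\subsection{Several dense families}

\begin{prop}\label{prop:cross}
Let $E_1,\dots,E_h\subseteq Z$ with $|Z|\le c$, and let $\G_1,\dots,\G_h\subseteq\binom Xm$ be dense
tailed families. There are members $B_i\in\G_i$ and an injection $\varphi\colon Z\to X$, whose image
avoids all the tails $\tau(B_i)$, such that
\[
\wh B_i\cap\wh B_j=\varphi(E_i\cap E_j)\cup\big(\tau(B_i)\cap\tau(B_j)\big)
\qquad\text{for all }i\ne j .
\]
\end{prop}

\begin{proof}
Let $q=q_0$ and $N=|X|$. Density implies $N\ge C_0m\ge C_0^2$. Apply Lemma~\ref{lem:clean} with $r=1$
to each $\G_i$. By~\eqref{eq:trivial}, the deleted part has measure at most
$2q^{-2}m/N\le\mu(\G_i)/2$. So $\mu(\G_i^*)\ge e^{-m/C_0}/2$, and
\[
\mu(\G_i^*)^{c/m}\ge e^{-2c/C_0}\ge1-q .
\]

Choose a uniformly random injection $\varphi\colon Z\to X$ and, independently, disjoint $q$-random
sets $\bW_1,\dots,\bW_h\subseteq X$. By~\eqref{eq:KK}, the set $\varphi(E_i)$ is a face of $\G_i^*$
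with probability at least $1-q$. Hence, with probability at least $1-2q$, some $B_i\in\G_i^*$ satisfies
\[
\varphi(E_i)\subseteq B_i\subseteq\varphi(E_i)\cup\bW_i .
\]
Select $B_i$ by a rule that depends only on $\varphi(E_i)$ and $\bW_i$, and put
$R_i=\varphi(E_i)\cup\tau(B_i)$. If there is no such $B_i$, put $R_i=\emptyset$.

The tail of $B_i$ avoids $\varphi(E_i)$. Given $\varphi(E_i)$ and $\bW_i$, each $\varphi(z)$ with
$z\notin E_i$ is uniform on $X\setminus\varphi(E_i)$. So this tail meets $\varphi(Z)$ with probability
at most $ct/(N-c)\le q$. Finally, $R_i\subseteq\wh B_i\subseteq R_i\cup\bW_i$, and
Lemma~\ref{lem:disjoint} applies conditionally on $\varphi$.

The total probability of failure is at most $3hq+2(c+t)h^2q<1$. So in some outcome all the $B_i$
exist, their tails avoid $\varphi(Z)$, and $\wh B_i\cap\wh B_j=R_i\cap R_j$ for $i\ne j$. This is the
assertion.
\end{proof}

\begin{cor}\label{cor:kernel}
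Let $\G_1,\dots,\G_h\subseteq\binom Xm$ be dense tailed families, and let $|K|<t$. Suppose that for
$i\ne j$, every tail in $\G_i$ meets every tail in $\G_j$ exactly in $K$. Then there are $B_i\in\G_i$
such that $\wh B_1,\dots,\wh B_h$ realize $\HH$.
\end{cor}

\begin{proof}
Let $Z$ be the center of $\HH$ with $|K|$ kernel vertices removed. Apply Proposition~\ref{prop:cross}
with $E_i=H_i\cap Z$, and extend $\varphi$ by mapping the removed vertices onto $K$.
\end{proof}

\subsection{A single family with no popular tail}

To apply Corollary~\ref{cor:kernel} inside one family, we need a sunflower lemma for random sets. Put
\[
\lambda=\frac1{5th^{2t+1}},\qquad\delta=\lambda^t .
\]

\begin{lem}\label{lem:sun}
Let $\bT$ be a random set of size at most $t$ such that $\Pr[\bT=T]<\delta$ for every $t$-set $T$.
Then there are pairwise disjoint sets $K,Y_1,\dots,Y_h$ with $|K|<t$ and
$\Pr[K\subseteq\bT\subseteq K\cup Y_i]\ge\delta$ for every $i$.
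\end{lem}

\begin{proof}
Let $K$ be maximal under inclusion subject to $\Pr[K\subseteq\bT]\ge\lambda^{|K|}$; the empty set
satisfies this inequality. The hypothesis gives $|K|<t$. Let $\bU$ be distributed as $\bT\setminus K$
conditioned on $K\subseteq\bT$. By maximality, each vertex lies in $\bU$ with probability less than
$\lambda$.

Partition the vertices outside $K$ into $Y_1,\dots,Y_h$ uniformly at random, and consider
$p_i=\Pr_{\bU}[\bU\subseteq Y_i]$ as a function of the partition. Its mean is at least $h^{-t}$. For
disjoint sets $U,U'$, the events $U\subseteq Y_i$ and $U'\subseteq Y_i$ are independent. So if $\bU'$
is an independent copy of $\bU$, then
\[
\operatorname{Var}(p_i)\le\Pr[\bU\cap\bU'\ne\emptyset]\le t\lambda .
\]
By Chebyshev's inequality, $p_i<h^{-t}/2$ has probability at most $4h^{2t}t\lambda<1/h$. Thus some
partition has $p_i\ge h^{-t}/2\ge\lambda$ for all $i$, and then
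$\Pr[K\subseteq\bT\subseteq K\cup Y_i]\ge\lambda^{|K|}p_i\ge\delta$.
\end{proof}

\begin{prop}\label{prop:single}
Let $\G\subseteq\binom Xm$ be a tailed family with $m\ge C_0$ and $\mu(\G)\ge\epsilon(m,|X|)/\delta$.
Suppose that each $t$-set is the tail of fewer than $\delta|\G|$ members. Then there are
$B_1,\dots,B_h\in\G$ such that $\wh B_1,\dots,\wh B_h$ realize $\HH$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:sun} to the tail of a uniformly random member of $\G$. The families
$\G_i=\{B\in\G:K\subseteq\tau(B)\subseteq K\cup Y_i\}$ satisfy the hypotheses of
Corollary~\ref{cor:kernel}.
\end{proof}

\section{The Shadows of $\HH^+$-Free Families}\label{sec:shadow}

A family that is much larger than its shadow need not be dense. However, a complete family of constant
size sits inside each of its members, and we apply Proposition~\ref{prop:single} there.

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
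Fix an integer $m\ge C_0$, and then an integer $u$, such that $\epsilon(m,u)\le\delta$. Put
\[
L=\binom um,\qquad q=\frac1{4(m+t)L^2},\qquad C_1=\max(u,q^{-t-1}).
\]
Suppose that $\F$ is $k$-uniform, $k\ge C_1$ and $|\F|>C_1|\partial^t\F|$. We show that $\F$ contains
$\HH^+$.

The subfamily $\F^*$ given by Lemma~\ref{lem:clean} with $r=t$ is nonempty. Let $X$ consist of $u$
vertices of one of its members, so that every $S\in\binom Xm$ is a face of $\F^*$. Take disjoint
$q$-random subsets $\bW_S$ of the ground set of $\F$, one for each $S\in\binom Xm$. With probability at
least $1-q$, there is a member $A_S\in\F^*$ that contains $S$ and for which
\[
\tau(S):=A_S\setminus(S\cup\bW_S)
\]
has fewer than $t$ vertices. Select $A_S$ by a rule that depends only on $S$ and $\bW_S$, and put
$\wh S=S\cup\tau(S)$ (or $\wh S=\emptyset$ if there is no such member). Then
$\wh S\subseteq A_S\subseteq\wh S\cup\bW_S$. Since $Lq+2(m+t)L^2q<1$, Lemma~\ref{lem:disjoint} gives an
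outcome in which all the $A_S$ exist and
\begin{equation}\label{eq:lift}
A_S\cap A_{S'}=\wh S\cap\wh{S'}\qquad\text{whenever }S\ne S'.
\end{equation}

Now $\binom Xm$ is a tailed family of measure $1$ in which no tail has size $t$. By
Proposition~\ref{prop:single}, some $\wh S_1,\dots,\wh S_h$ realize $\HH$. The sets $S_i$ are distinct,
as $m>c$. By~\eqref{eq:lift}, the members $A_{S_1},\dots,A_{S_h}$ of $\F$ also realize $\HH$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be sufficiently large, and put $m=k-t$ and $\epsilon=\epsilon(m,n)$. For a $t$-set $T$, regard
the link $\F(T)$ as a tailed family in $\binom{[n]}m$ in which every tail equals $T$. Thus
$\wh B\in\F$ for all $B\in\F(T)$. Call $T$ \emph{heavy} if $\mu(\F(T))\ge\epsilon$, that is, if $\F(T)$
is dense. Let $\T$ be the family of heavy sets, let $J$ be their union, and put
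\[
\langle\T\rangle=\Big\{A\in\binom{[n]}k:A\cap J\in\T\Big\}.
\]

\mn\textbf{Step 1: $J$ is bounded.} Suppose that $h$ distinct heavy sets have all their pairwise
intersections equal to a set $K$. Then $|K|<t$, and Corollary~\ref{cor:kernel}, applied to their links,
gives a copy of $\HH^+$ in $\F$. So the Erd\H{o}s--Rado lemma yields $|J|\le j_0:=t\cdot t!(h-1)^t$.

\mn\textbf{Step 2: $\langle\T\rangle$ is $\HH^+$-free.} Suppose that
$A_1,\dots,A_h\in\langle\T\rangle$ realize $\HH$. The sets $T_i=A_i\cap J$ are heavy. Let $Z$ be the
set of vertices outside $J$ that lie in at least two of the $A_i$, and let $E_i=A_i\cap Z$. Then
$|Z|\le c$ and $A_i\cap A_j=(E_i\cap E_j)\cup(T_i\cap T_j)$ for $i\ne j$.
Proposition~\ref{prop:cross}, applied to $\F(T_1),\dots,\F(T_h)$, gives $A_1',\dots,A_h'\in\F$ with
\[
A_i'\cap A_j'=\varphi(E_i\cap E_j)\cup(T_i\cap T_j)\qquad\text{for all }i\ne j,
\]
where $\varphi$ is an injection whose image avoids every $T_i$. These sets realize $\HH$ as well, a
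contradiction.

\mn\textbf{Step 3: Few members contain no heavy set.} Let $\F'$ consist of the members of $\F$ that
contain no heavy set, and let $\G=\partial^t\F'\subseteq\binom{[n]}m$. Give each $B\in\G$ a tail of
size $t$ such that $\wh B\in\F'$. No tail is heavy, so each $t$-set is the tail of fewer than
$\epsilon\binom nm$ members of $\G$. If $\mu(\G)\ge\epsilon/\delta$, then this number is at most
$\delta|\G|$, and Proposition~\ref{prop:single} gives a copy of $\HH^+$ in $\F'$. Hence
$\mu(\G)<\epsilon/\delta$, and by Theorem~\ref{thm:shadow},
\[
|\F'|\le C_1|\G|\le\frac{C_1}\delta\,\epsilon\binom nm .
\]

\mn\textbf{Step 4: The error term.} If $\T\neq\emptyset$, let $\J=\langle\T\rangle$. If
$\T=\emptyset$, then $\F=\F'$, and we let $\J$ consist of all $k$-sets that contain $[t]$; this family
is $\HH^+$-free since the kernel of $\HH$ has only $t-1$ vertices. In both cases $\J$ is an
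$\HH^+$-free $j_0$-junta, and
\[
|\J|\ge\binom{n-j_0}m\ge\Big(1-\frac{j_0m}n\Big)\binom nm\ge\frac12\binom nm .
\]
A member of $\F$ outside $\F'\cup\J$ has at least $t+1$ vertices in $J$. There are at most
$2^{j_0}\binom n{m-1}\le2^{j_0}\epsilon\binom nm$ such sets. Therefore
\begin{equation}\label{eq:error}
|\F\setminus\J|\le C_2\,\epsilon\,|\J|,\qquad\text{where }C_2=2\big(C_1/\delta+2^{j_0}\big).
\end{equation}
For large $C$ and $k>C$ we have $C_2C_0m/n\le Ck/n$ and
$C_2e^{-m/C_0}\le e^{-k/(2C_0)}\le e^{-k/C}$. This proves the theorem.
\end{proof}

As in~\cite{KL}, the constants depend only on the number of edges of $\HH$ and the size of its center.

\section{Forbidden Hypergraphs with an Extremal Star}\label{sec:stars}

We now prove Theorem~\ref{thm:stars}. We follow the scheme of~\cite{KL}: the junta lies in a star, and
a bootstrapping proposition shows that adding sets outside the star forces a larger loss inside it. The
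coupling below is modelled on those in~\cite{KL}, but Lemma~\ref{lem:clean} lets one proposition serve
for all $k$. Implied constants depend only on $\HH$ and $r$.

\subsection{The bootstrapping proposition}

\begin{prop}\label{prop:boot}
For each $r\ge1$ there is $C_3$ such that the following holds for $C_3<m<|X|/C_3$. Let
$E_1,\dots,E_h\subseteq Z$ with $|Z|\le c$. Let $\G_1,\dots,\G_{h-1}\subseteq\binom Xm$ have measure at
least $1-\gamma$, and let $\G\subseteq\binom Xm$ be a tailed family whose tails lie in $X$. If no tuple
$(B_1,\dots,B_{h-1},\wh B)$ with $B_i\in\G_i$ and $B\in\G$ realizes $(E_1,\dots,E_h)$, then
$\mu(\G)=O(\gamma^r)$.
\end{prop}

\begin{proof}
Put $N=|X|$, $q=1/10$ and $\alpha=\mu(\G)$, and assume $\alpha>0$. Let $\ell\ge1$ be least with
$q^{2r\ell-1}\le\alpha/2$, so that $q^\ell=\Omega(\alpha^{1/(2r)})$. We may assume $2m/N\le q^{2r+1}$.
By~\eqref{eq:trivial}, Lemma~\ref{lem:clean} with $\ell$ in place of $r$ deletes a part of $\G$ of
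measure at most $q^{2r\ell-1}$. Hence $\mu(\G^*)\ge\alpha/2$.

Choose independently a uniformly random injection $\varphi\colon Z\to X$ and two $q$-random sets
$\bW,\bW'\subseteq X$, and let $\bU=\bW\cup\bW'$. By~\eqref{eq:KK}, the set $\varphi(E_h)$ is a face of
$\G^*$ with probability at least $(\alpha/2)^{c/m}\ge(\alpha/2)^{1/(2r)}$. Given this, with probability
at least $1-q$, some $B\in\G^*$ contains $\varphi(E_h)$ and has fewer than $\ell$ vertices outside
$\varphi(E_h)\cup\bW$. Select $B$ using only $\varphi(E_h)$ and $\bW$. Then $\bW'$ contains these
vertices and $\tau(B)$ with probability at least $q^{\ell+t}$. Independently, $\varphi(Z\setminus E_h)$
avoids $\wh B$ with probability at least $1-c(m+t)/(N-c)\ge1/2$. So with probability
$\Omega(\alpha^{1/r})$, some $B\in\G$ satisfies
\begin{equation}\label{eq:event}
\wh B\cap\varphi(Z)=\varphi(E_h)\qquad\text{and}\qquad\wh B\subseteq\varphi(E_h)\cup\bU .
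\end{equation}
This bound survives if we also require $|\bU|\le N/2$. Indeed, $\Pr[|\bU|>N/2]\le e^{-N/10}$ by
Hoeffding's inequality, while $\alpha\ge1/\binom Nm\ge e^{-N/20}$ for large $C_3$.

Whenever $|\bU|\le N/2$, choose uniformly at random disjoint sets
$P_1,\dots,P_{h-1}\subseteq X\setminus(\bU\cup\varphi(Z))$ with $|P_i|=m-|E_i|$, and put
$B_i=\varphi(E_i)\cup P_i$. By symmetry, given $|\bU|\le N/2$, each $B_i$ is uniform on $\binom Xm$.
If~\eqref{eq:event} holds, then $(B_1,\dots,B_{h-1},\wh B)$ realizes $(E_1,\dots,E_h)$, and so some
$B_i$ lies outside $\G_i$. A union bound gives $\Omega(\alpha^{1/r})\le(h-1)\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stars}}

In both cases the stars are $\HH^+$-free, by the hypotheses. In case~(b) the kernel is empty, so $t=1$.
Let $H_1^+,\dots,H_h^+$ be the edges of $\HH^+$, with the exceptional edge last. We use the following
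sets of vertices of $\HH^+$.
\begin{itemize}
\item In case~(a), at least $t$ vertices lie in every edge except $H_h^+$. For $0\le b<t$, let $Q_b$
consist of $t-b$ of them and $b$ kernel vertices.
\item In case~(b), let $Q_0$ be the given $s$-set. It misses $H_h^+$, as it cannot meet all the edges.
\end{itemize}

\mn\textbf{Step 1: $\F$ is close to a star.} We use the notation of Section~\ref{sec:main}. In
case~(a), suppose that $T\ne T'$ are heavy, and let $b=|T\cap T'|$. Apply Proposition~\ref{prop:cross}
to $\F(T),\dots,\F(T),\F(T')$ with $E_i=H_i\setminus Q_b$. This gives a copy of $\HH^+$ in $\F$, with
$T$ in the role of $Q_b$. So there is at most one heavy set.

In case~(b), add to $Q_0$ a vertex that lies only in $H_h^+$. The resulting $(s+1)$-set $Q$ meets each
edge exactly once. If there are $s+1$ heavy vertices, identify them with $Q$ and apply
Proposition~\ref{prop:cross} to the links $\F(Q\cap H_i^+)$ with $E_i=H_i\setminus Q$. This again gives
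a copy of $\HH^+$. So there are at most $s$ heavy vertices.

In both cases $\J$ lies in a star $\St$, defined by some set $T$. Put $X=[n]\setminus T$ and
$M=\binom{|X|}m$, so that $|\St|=\Theta(M)$. Let $\gamma=|\St\setminus\F|/M$. The assumption on $|\F|$
gives
\begin{equation}\label{eq:balance}
\gamma M\le\eta|\St|+|\F\setminus\St| .
\end{equation}
By~\eqref{eq:error}, we can make $\gamma$ as small as we wish by taking $C$ large.

\mn\textbf{Step 2: Bootstrapping.} For $D\subseteq T$, write
$\F_T^D=\{A\setminus D:A\in\F,\ A\cap T=D\}$. The members of $\F\setminus\St$ correspond to the slices
$\F_T^D$ with $D\subsetneq T$ in case~(a), and with $D=\emptyset$ in case~(b). Fix such a $D$, and let
$b=|D|$. The slice $\F_T^D$ avoids the expansion of the hypergraph obtained from $\HH$ by removing $b$
kernel vertices. So Theorem~\ref{thm:shadow} gives $|\F_T^D|=O(|\G|)$, where
$\G=\partial^{t-b}\F_T^D\subseteq\binom Xm$. Give each $B\in\G$ a tail such that $\wh B\in\F_T^D$.

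Identify $Q_b$ with $T$ so that $Q_b\cap H_h^+$ becomes $D$. For $i<h$, let $\G_i$ be the slice of $\F$
at $Q_b\cap H_i^+$. This set is all of $T$ in case~(a) and a single vertex in case~(b), so
$\G_i\subseteq\binom Xm$ and $\mu(\G_i)\ge1-\gamma$. A tuple $(B_1,\dots,B_{h-1},\wh B)$ from these
families that realizes $(H_1\setminus Q_b,\dots,H_h\setminus Q_b)$ would extend to a copy of $\HH^+$ in
$\F$. Hence Proposition~\ref{prop:boot}, with $r+1$ in place of $r$, gives $\mu(\G)=O(\gamma^{r+1})$.
Summing over $D$, we obtain
\[
|\F\setminus\St|=O(\gamma^{r+1})M .
\]
Since $\gamma$ is small, \eqref{eq:balance} now yields $\gamma=O(\eta)$. Therefore
$|\F\setminus\St|=O(\eta^{r+1})|\St|\le\eta^r|\St|$ for large $C$. For $\eta=0$ this says that
$\F\subseteq\St$, and hence $\F=\St$. \qed

\end{document}
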